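\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mus}{\mu_\sigma}
\newcommand{\rhos}{\rho_\sigma}
\newcommand{\xis}{\xi_\sigma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title{\bf Strong convergence, uniqueness and the optimal rate for the vanishing diffusion limit in a nonstandard phase field system}
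\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Podio-Guidugli's model of phase segregation as the diffusion coefficient $\sigma$ in the equation for the order parameter tends to zero. Colli, Gilardi, Krej\v c\'\i\ and Sprekels proved weak convergence along subsequences for a concave coupling function and $H^1$ data. We remove the concavity assumption, admit all data of finite energy, and prove strong convergence. We then show that the limit problem has at most one weak solution when the mobility depends on both unknowns, under a Lipschitz condition on the mobility and for a bounded initial order parameter. In this case the whole family converges. For more regular data we obtain an error estimate of order $\sigma^{1/2}$, and this exponent is optimal.
\end{abstract}

\section{Introduction}

This paper deals with the initial-boundary value problem
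\begin{align}
&(1+2g(\rho))\,\dt\mu+\mu\,g'(\rho)\,\dt\rho-\dive(\kappa(\mu,\rho)\nabla\mu)=0,\label{eq1}\\
&\dt\rho-\sigma\Delta\rho+\xi+\pi(\rho)=\mu\,g'(\rho),\qquad \xi\in\beta(\rho),\label{eq2}\\
&\kappa(\mu,\rho)\nabla\mu\cdot\nu|_\Gamma=0,\qquad \sigma\,\partial_\nu\rho|_\Gamma=0,\label{bc}\\
&\mu(0)=\mu_0,\qquad\rho(0)=\rho_0\label{ic}
\end{align}
in a bounded domain $\Omega\subset\R^3$ with boundary $\Gamma$. We are interested in the limit $\sigma\searrow0$, in which \eqref{eq2} becomes an ordinary differential inclusion at each point of $\Omega$.

The system generalizes a model proposed in \cite{Podio} for the segregation of two species on a lattice. Here $\rho$ is the order parameter, $\mu\ge0$ is the chemical potential, and $\kappa$ is the mobility. The graph $\beta$ and the function $\pi$ come from the convex part and the smooth part of a multi-well potential. In the main examples, the logarithmic and the double obstacle potentials, the domain of $\beta$ is bounded. For $\sigma>0$ the problem was analyzed in \cite{CGPS3,CGPS6}, and existence for a mobility depending on both variables was proved in \cite{CGPS7}.

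The limit $\sigma\searrow0$ was first studied by Colli, Gilardi, Krej\v c\'\i\ and Sprekels \cite{CGKS1}. For $\mu_0,\rho_0\in H^1(\Omega)$ and concave $g$, they showed that a subsequence converges weakly to a solution of the limit problem. Concavity gives them a bound for $\nabla\rho$, on which their compactness argument rests. It is a real restriction: as $g$ is nonnegative, it forces $g$ to be constant if $\beta$ is defined on all of $\R$. Uniqueness for the limit problem was proved in \cite{CGKS1} for constant $\kappa$ (see also \cite{CGS}) and in \cite{CGKS2} for $\kappa=\kappa(\mu)$. These results concern bounded $H^1$ data, concave $g$, and nonlinearities satisfying sign conditions that confine $\rho$ to an interval. We know of no earlier uniqueness result for a mobility depending on $\rho$, and of no error estimate.

We prove three theorems, none of which uses concavity or those sign conditions. Theorem~\ref{T1} gives strong convergence along subsequences for all data of finite energy. Theorem~\ref{T2} gives uniqueness for $\kappa=\kappa(\mu,\rho)$, with no differentiability of the data. If the domain of $\beta$ is bounded and $\kappa$ is Lipschitz in $(\log(1+\mu),\rho)$, it covers all data of finite energy. Theorem~\ref{T3} gives the optimal rate $\sigma^{1/2}$.

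For the convergence, we first obtain compactness of $\mu$ from time translations, as in \cite{AL}. We then compare the order parameter at $x$ with its limit at a nearby point $y$, a variant of Kruzhkov's doubling of variables \cite{Kr}. For uniqueness, the Kirchhoff transformation of \cite{CGKS2} does not help, since $\kappa(\mu,\rho)$ is only measurable in $x$. We use the methods of De Giorgi and Moser \cite{LSU,Moser} to get a Morrey estimate for $\nabla\log(1+\mu)$, and turn it into a form bound in the spirit of \cite{Fe}. The equation for the difference of two solutions is then treated with Kaplan's Hilbert transform argument \cite{Ka} (see also \cite{AE,DZ}) on short time intervals, and with an $L^1$ estimate as in \cite{CR} on long ones. A logarithmic loss is overcome by an Osgood argument, as in \cite{Yu}. The error estimate builds on the time integration used in \cite{CGKS1,CGKS2}.

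Section~\ref{S2} contains the statements and two tools. Convergence is proved in Section~\ref{S3}. Section~\ref{S4} establishes the regularity of weak solutions, which leads to uniqueness in Section~\ref{S5} and to the error estimate in Section~\ref{S6}.

\section{Assumptions and results}\label{S2}

Let $\Omega\subset\R^3$ be open, bounded, connected and smooth, let $T>0$ and $\sigma\in(0,1]$, and put $Q_t:=\Omega\times(0,t)$, $Q:=Q_T$,
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\partial_\nu v=0\text{ on }\Gamma\}.
\]
The symbol $\|\cdot\|_p$ denotes the $L^p$ norm in space or in space and time, according to its argument. Our standing assumptions are:
\begin{align}
&\kappa:[0,\infty)\times\R\to[\kappa_*,\kappa^*]\text{ is continuous, where }0<\kappa_*\le\kappa^*<\infty;\label{A1}\\
&\beta=\partial f_1,\text{ where }f_1:\R\to[0,+\infty]\text{ is convex, proper and l.s.c.};\label{A2}\\
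&g\in C^1(\R),\quad \pi,\ g,\ g'\text{ are Lipschitz continuous},\quad g\ge0\text{ on }D(\beta).\label{A3}
\end{align}
Moving a constant from $\beta$ to $\pi$, we may assume that $0\in\beta(r_0)$ for some $r_0$. The element of least modulus of $\beta(r)$ is denoted by $\beta^0(r)$. For a pair $(\mu,\rho)$ we write
\[
b:=1+2g(\rho),\qquad w:=\mu g'(\rho)-\pi(\rho),
\]
and these symbols inherit the subscripts of $\mu$ and $\rho$. The data of the limit problem are only required to have finite energy:
\begin{equation}\label{data}
\rho_0\in H,\qquad f_1(\rho_0)\in L^1(\Omega),\qquad \mu_0\ge0,\qquad \sqrt{b_0}\,\mu_0\in H.
\end{equation}

For $\sigma>0$, a \emph{strong solution} with data $(\mu_{0\sigma},\rho_{0\sigma})$ is a triplet that solves \eqref{eq1}--\eqref{ic} with these data and satisfies
\begin{gather*}
0\le\mus\in H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^\infty(Q),\qquad\xis\in L^\infty(0,T;H),\\
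\rhos\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)\cap L^\infty(0,T;W).
\end{gather*}
Our results apply to any family of strong solutions. The following result of \cite{CGPS7}, stated there for $\sigma=1$ and extended by rescaling, provides such families.

\begin{proposition}\label{Pex}
Assume in addition that $\pi\in C^1(\R)$, $0\le g\in C^2(\R)$, and that $\partial_r\kappa(m,r)$ and $\partial_r^2\kappa(m,r)$ exist and are continuous and bounded. If $0\le\mu_{0\sigma}\in V\cap L^\infty(\Omega)$, $\rho_{0\sigma}\in W$ and $\beta^0(\rho_{0\sigma})\in H$, then a strong solution exists.
\end{proposition}

\begin{definition}
A \emph{weak solution} to the limit problem is a triplet $(\mu,\rho,\xi)$ with the following properties. The function $\mu\ge0$ belongs to $L^2(0,T;V)$ and is weakly continuous from $[0,T]$ to $H$. Moreover, $\rho\in H^1(0,T;H)$, $\xi\in L^2(Q)$, $\sqrt b\,\mu\in L^\infty(0,T;H)$, and
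\begin{align}
&\iO b(t)\mu(t)v+\int_{Q_t}\kappa(\mu,\rho)\nabla\mu\cdot\nabla v=\iO b_0\mu_0v+\int_{Q_t}\mu g'(\rho)\dt\rho\,v,\label{weak}\\
&\dt\rho+\xi=w,\quad\xi\in\beta(\rho)\quad\text{a.e.\ in }Q,\qquad\rho(0)=\rho_0,\label{ode}
\end{align}
where \eqref{weak} holds for all $t\in[0,T]$ and $v\in V\cap L^\infty(\Omega)$.
\end{definition}

This is the formulation of \cite{CGKS1} without any requirement on $\nabla\rho$. We approximate the data in the sense that
\begin{equation}\label{approx}
\rho_{0\sigma}\to\rho_0\ \text{ and }\ \sqrt{b_{0\sigma}}\,\mu_{0\sigma}\to\sqrt{b_0}\,\mu_0\ \text{ in }H,\qquad
\sigma\|\nabla\rho_{0\sigma}\|_H^2+\|f_1(\rho_{0\sigma})\|_1\le C.
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{A1}--\eqref{data}, and let $(\mus,\rhos,\xis)$ be strong solutions whose data satisfy \eqref{approx}. Then every sequence $\sigma\searrow0$ has a subsequence along which
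\begin{align*}
\mus\to\mu&\quad\text{strongly in }C^0([0,T];H)\cap L^2(0,T;V),\\
\rhos\to\rho&\quad\text{strongly in }C^0([0,T];H)\text{ and weakly in }H^1(0,T;H),\\
\xis\to\xi&\quad\text{weakly in }L^2(Q),
\end{align*}
where $(\mu,\rho,\xi)$ is a weak solution to the limit problem. It satisfies
\begin{equation}\label{energy}
\iO b(t)\mu(t)^2+2\int_{Q_t}\kappa(\mu,\rho)|\nabla\mu|^2=\iO b_0\mu_0^2\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theorem}

\begin{remark}
In \cite{CGKS1} the data converge weakly in $V$ and $\|f_1(\rho_{0\sigma})\|_1$ is bounded. This implies \eqref{approx}, as $V\subset L^4(\Omega)$ compactly. Furthermore, all data \eqref{data} can be approximated within the class of Proposition~\ref{Pex}. Indeed, as in \cite{CGKS1}, let $\rho_{0\sigma}\in W$ solve $\rho_{0\sigma}-\sigma\Delta\rho_{0\sigma}+\sigma\xi_{0\sigma}=\rho_0$ with $\xi_{0\sigma}\in\beta(\rho_{0\sigma})$. These resolvents converge to $\rho_0$ in $H$, and testing by $\rho_{0\sigma}-r_0$ and by $\xi_{0\sigma}$ gives the bound in \eqref{approx}. Smooth $\mu_{0\sigma}\ge0$ are then found by density and a diagonal argument. So, under the structural assumptions of Proposition~\ref{Pex}, weak solutions exist for all data of finite energy.
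\end{remark}

\begin{theorem}\label{T2}
Assume \eqref{A1}--\eqref{data} and $\rho_0\in L^\infty(\Omega)$. Suppose that for every $N>0$ there is a constant $C_N$ such that
\begin{equation}\label{lip}
|\kappa(m,r)-\kappa(m',r')|\le C_N\Bigl(\Bigl|\log\frac{1+m}{1+m'}\Bigr|+|r-r'|\Bigr)\quad\text{for }m,m'\ge0,\ |r|,|r'|\le N.
\end{equation}
Then the limit problem has at most one weak solution. Hence the convergences of Theorem~\ref{T1} hold for the whole family. If $\mu_0\in L^\infty(\Omega)$, it suffices that $\kappa$ be locally Lipschitz continuous.
\end{theorem}

If $D(\beta)$ is bounded, the condition $\rho_0\in L^\infty(\Omega)$ follows from \eqref{data}.

\begin{theorem}\label{T3}
In the setting of Theorem~\ref{T1}, assume that, for some $\rho_*,\rho^*\in D(\beta)$,
\begin{equation}\label{prep}
\rho_*\le\rho_{0\sigma}\le\rho^*,\qquad\|\mu_{0\sigma}\|_\infty+\|\rho_{0\sigma}\|_V+\|\sigma\Delta\rho_{0\sigma}\|_\infty\le C,
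\end{equation}
and that one of the following conditions holds:
\begin{itemize}
\item[\rm(a)] $\kappa(m,r)$ does not depend on $r$;
\item[\rm(b)] $\partial_r\kappa$ exists and is continuous, and $\mu_{0\sigma},\rho_{0\sigma}$ are bounded in $W^{1,p}(\Omega)$ for some $p>3$.
\end{itemize}
Then the whole family converges, and there is a constant $c$ such that, for all small $\sigma$,
\begin{equation}\label{rate}
\|\mus-\mu\|_{L^2(Q)}+\|\rhos-\rho\|_{C^0([0,T];H)}\le c\bigl(\sigma^{1/2}+\|\mu_{0\sigma}-\mu_0\|_H+\|\rho_{0\sigma}-\rho_0\|_H\bigr).
\end{equation}
\end{theorem}

\begin{remark}
Let $\mu_0,\rho_0$ lie in $V\cap L^\infty(\Omega)$ in case (a) and in $W^{1,p}(\Omega)$ in case (b), with $\rho_*\le\rho_0\le\rho^*$. Then $\mu_{0\sigma}=\mu_0$ and $\rho_{0\sigma}=(I-\sigma\Delta)^{-1}\rho_0$, with Neumann conditions, are admissible, and the error is $O(\sigma^{1/2})$.

The exponent is optimal. Take $g=\pi=f_1=0$, so that $\rho(t)=\rho_0$ and $\rhos(t)=e^{\sigma t\Delta}\rho_{0\sigma}$. Suppose that, for some choice of $\rho_{0\sigma}$, the error in $\rho$ is $O(\sigma^\gamma)$ with $\gamma>1/2$. Then $\|e^{\sigma T\Delta}\rho_0-\rho_0\|_H=O(\sigma^\gamma)$, and the spectral theorem gives $\rho_0\in H^s(\Omega)$ for some $s>1$. This fails for suitable Lipschitz functions $\rho_0$.
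\end{remark}

\begin{remark}
We do not prove uniqueness under the hypotheses of Theorem~\ref{T1} alone. In particular, we leave open the cases of an unbounded $\rho_0$ and of a general mobility that is merely continuous in $\mu$.
\end{remark}

We close this section with our tools. The letter $c$ denotes positive constants that may change at each occurrence and never depend on $\sigma$. We often use the embeddings $V\subset L^6(\Omega)$ and $L^\infty(0,T;H)\cap L^2(0,T;V)\subset L^{10/3}(Q)$. For $n>0$, let $\Psi_n$ be the function with $\Psi_n(0)=0$ and $\Psi_n'(r)=\max\{-n,\min\{r,n\}\}$. For $s>0$, let $\omega_s(x):=c_0s^{-3/2}e^{-|x|/\sqrt s}$, normalized to have integral one on $\R^3$. Note that $|\nabla\omega_s|\le s^{-1/2}\omega_s$.

Let $I=(s,t)$, $b\in H^1(I;H)$, $v\in L^2(I;V)$, $J\in L^2(I;H)^3$ and $S\in L^1(\Omega\times I)$. We say that $b\,\dt v-\dive J=S$ if, in the sense of distributions on $I$,
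\[
\frac d{dt}\iO bv\phi+\iO J\cdot\nabla\phi=\iO(S+v\,\dt b)\phi\qquad\text{for all }\phi\in V\cap L^\infty(\Omega).
\]
This includes the no-flux condition. In this sense, weak and strong solutions satisfy
\begin{equation}\label{mueq}
b\,\dt\mu-\dive(\kappa\nabla\mu)=-\tfrac12\mu\,\dt b .
\end{equation}

\begin{lemma}\label{Lchain}
Let $b\,\dt v-\dive J=S$, and let $v(s),v(t)\in H$ give the endpoint values of the absolutely continuous functions $\iO bv\phi$. If $\Psi'$ is bounded and Lipschitz, and $\zeta$ is Lipschitz on $\overline\Omega\times\overline I$, then
\[
\Bigl[\iO b\Psi(v)\zeta\Bigr]_s^t+\int_s^t\!\!\iO J\cdot\nabla(\Psi'(v)\zeta)=\int_s^t\!\!\iO\bigl(S\Psi'(v)\zeta+\Psi(v)\dt(b\zeta)\bigr).
\]
\end{lemma}

\begin{proof}
Extend $b,\zeta$ constantly in time and $J,S$ by zero. Extend $v$ by elements $v^s,v^t\in V$ that are close to $v(s),v(t)$ in $H$. The equation then holds on $\R$, up to two Dirac masses in time whose coefficients are small in $L^1(\Omega)$. Mollify it in time. By Friedrichs' commutator lemma, $b\,\dt v_\eps-\dt(bv)_\eps+(v\,\dt b)_\eps\to0$ in $L^1$. Test by $\Psi'(v_\eps)\zeta$ and integrate over $(s-1,t+1)$. Then let $\eps\to0$, and finally let $v^s\to v(s)$ and $v^t\to v(t)$.
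\end{proof}

The second lemma uses the one-sided maximal function $\cM w(t):=\sup_{0\le s<t}\frac1{t-s}\int_s^t|w|$. The operator $\cM$ is bounded on $L^q(0,T)$ for $q>1$. Part (iii) is taken from \cite[Section~4]{CGKS1}.

\begin{lemma}\label{Lode}
Let $w\in L^1(0,T)$ and $\rho\in W^{1,1}(0,T)$ satisfy $\dot\rho+\xi=w$ with $\xi\in\beta(\rho)$ a.e.
\begin{itemize}
\item[\rm(i)] We have $|\rho(t)-r_0|\le|\rho(0)-r_0|+\int_0^t|w|$.
\item[\rm(ii)] For each $N\ge0$ there is a nonincreasing function $\ell_N\ge0$, depending only on $\beta$, $r_0$ and $N$, with $\int_0^\infty\ell_N\le4N$ and the following property: if $|\rho(0)-r_0|\le N$, then $|\xi|\le2\cM w+\ell_N$ a.e. If $\rho(0)\in D(\beta)$, then also $|\xi|\le2\cM w+|\beta^0(\rho(0))|$ a.e.
\item[\rm(iii)] For two such solutions, $|\rho_1-\rho_2|(t)+\int_0^t|\xi_1-\xi_2|\le|\rho_1-\rho_2|(0)+\int_0^t|w_1-w_2|$.
\end{itemize}
\end{lemma}

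\begin{proof}
For (iii), multiply the difference of the equations by $\operatorname{sign}(\xi_1-\xi_2)$, and use $\dot\rho_1=\dot\rho_2$ a.e.\ on $\{\rho_1=\rho_2\}$. Part (i) is the case $\rho_2=r_0$.

For (ii), let $t$ be a point where the equation holds, $|w(t)|\le\cM w(t)$, and $\lambda:=\xi(t)>2\cM w(t)$. Negative values of $\xi$ are treated symmetrically. Then $\rho(t)\ge r_0$ and $\dot\rho(t)<0$. Let $(s_0,t)$ be the maximal interval on which $\rho>\rho(t)$. There $\xi\ge\lambda$, whence
\[
\rho(s)=\rho(t)+\int_s^t(\xi-w)>y(s):=\rho(t)+\frac12\int_s^t\xi>\rho(t)\qquad\text{for }s_0\le s<t.
\]
Therefore $s_0=0$. In particular, $\lambda\le\beta^0(\rho(0))$ if $\rho(0)\in D(\beta)$. Moreover, $\lambda\le\beta^0(y)\le\xi=-2\dot y$ a.e.\ in $(0,t)$, so that
\[
t\le2\int_{\rho(t)}^{y(0)}\frac{dr}{\beta^0(r)}\le\Theta(\lambda):=2\int_{\{r\in D(\beta):\,|r-r_0|\le N,\ |\beta^0(r)|\ge\lambda\}}\frac{dr}{|\beta^0(r)|}.
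\]
The function $\Theta$ is nonincreasing, and $\int_0^\infty\Theta\le4N$ by Fubini's theorem. We take $\ell_N(t):=\sup\{\lambda>0:\Theta(\lambda)\ge t\}$, with $\sup\emptyset=0$.
\end{proof}

Note that $\ell_N(t)\le4N/t$. By (i), (ii) and Gronwall's lemma, every weak solution satisfies
\begin{equation}\label{point}
|\rho(t)|\le c\Bigl(1+|\rho_0|+\int_0^t\mu\Bigr),\qquad|\dt\rho|\le c\,(1+|\rho_0|+\cM\mu)+\ell_N(t)
\end{equation}
at almost every $x$, for any $N\ge|\rho_0(x)-r_0|$.

\section{The asymptotic analysis}\label{S3}

This section contains the proof of Theorem~\ref{T1}. We write $\kappa_\sigma:=\kappa(\mus,\rhos)$. The first two estimates are those of \cite{CGKS1}.

\step{First a priori estimate}
Testing \eqref{eq1} by $\mus$, we find
\begin{equation}\label{ens}
\iO b_\sigma(t)\mus(t)^2+2\int_{Q_t}\kappa_\sigma|\nabla\mus|^2=\iO b_{0\sigma}\mu_{0\sigma}^2 .
\end{equation}
Thus $\mus$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$ and in $L^{10/3}(Q)$.

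\step{Second a priori estimate}
We test \eqref{eq2} by $\dt\rhos$. Since $|w_\sigma|\le c(1+\mus+|\rhos|)$, condition \eqref{approx} and Gronwall's lemma bound $\rhos$ in $H^1(0,T;H)$. Next, we have
\begin{equation}\label{angle}
-\iO\xis\Delta\rhos\ge0\qquad\text{a.e.\ in }(0,T).
\end{equation}
Indeed, the Yosida approximation gives this inequality with $\beta^0(\rhos)$ in place of $\xis$. The two functions differ only on countably many level sets of $\rhos$, where $\Delta\rhos=0$ a.e. A comparison in \eqref{eq2} now bounds both $\xis$ and $\sigma\Delta\rhos$ in $L^2(Q)$.

\step{Third a priori estimate}
Let $\delta_hv(t):=v(t+h)-v(t)$. We have $\dt(b_\sigma\mus)=\dive(\kappa_\sigma\nabla\mus)+\frac12\mus\dt b_\sigma$, where the flux is bounded in $L^2(Q)$ and the last term in $L^1(Q)$. We integrate over $(t,t+h)$, test by $\Psi_1'(\delta_h\mus(t))$, and integrate in $t$. This gives
\[
\int_{Q_{T-h}}\delta_h(b_\sigma\mus)\,\Psi_1'(\delta_h\mus)\le ch .
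\]
Now $\delta_h(b_\sigma\mus)=b_\sigma(\cdot+h)\,\delta_h\mus+\mus\delta_hb_\sigma$ and $\|\delta_hb_\sigma\|_2\le ch$. Hence
\[
\int_{Q_{T-h}}\min\{|\delta_h\mus|,|\delta_h\mus|^2\}\le ch,
\]
and $\|\delta_h\mus\|_1\le ch^{1/2}$. Together with the bound in $L^2(0,T;V)$, this makes $\{\mus\}$ relatively compact in $L^1(Q)$ (see \cite{Simon}). Along a subsequence, $\mus\to\mu$ weakly in $L^2(0,T;V)$, strongly in $L^2(Q)$, and a.e.

\step{Convergence of the order parameter}
For almost every $y\in\Omega$, let $(\rho,\xi)(y,\cdot)$ solve \eqref{ode} with the input $\mu(y,\cdot)$. This problem is uniquely solvable \cite{Brezis}. Testing by $\dt\rho$ and using \eqref{data}, we see that $\rho\in H^1(0,T;H)$ and $\xi\in L^2(Q)$.

Fix $y$ and put $\bar\rho(x,t):=\rhos(x,t)-\rho(y,t)$. We subtract the two equations, test by $\bar\rho\,\omega_\sigma(x-y)$, and use the monotonicity of $\beta$. The cross term is controlled by
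\[
\sigma|\bar\rho\,\nabla\bar\rho\cdot\nabla\omega_\sigma|\le(\sigma|\nabla\bar\rho|^2+\bar\rho^2)\,\omega_\sigma .
\]
Moreover,
\begin{equation}\label{wdiff}
|w_\sigma(x,t)-w(y,t)|\le c\,|\mus(x,t)-\mu(y,t)|+c\,(1+\mu(y,t))\,|\bar\rho| .
\end{equation}
The unbounded coefficient $\mu(y,t)$ does not depend on $x$. So Gronwall's lemma applies, with the factor $\exp\bigl(c+c\int_0^T\mu(y,t)\,dt\bigr)$. We integrate the result over $\Omega_n:=\{y:\int_0^T\mu(y,t)\,dt\le n\}$. With the notation
\[
D_\sigma^E(\phi,\psi):=\int_E\iO\omega_\sigma(x-y)\,|\phi(x)-\psi(y)|^2\,dx\,dy,
\]
we obtain
\begin{equation}\label{double}
\sup_tD_\sigma^{\Omega_n}(\rhos(t),\rho(t))\le c\,e^{cn}\Bigl(D_\sigma^\Omega(\rho_{0\sigma},\rho_0)+\int_0^TD_\sigma^\Omega(\mus(t),\mu(t))\,dt\Bigr).
\end{equation}
Observe that $D^\Omega_\sigma(\phi,\psi)\le2\|\phi-\psi\|_H^2+2D^\Omega_\sigma(\psi,\psi)$. Also, $D_\sigma^\Omega(\psi,\psi)\le4\|\psi\|_H^2$, and $D_\sigma^\Omega(\psi,\psi)\to0$ uniformly for $\psi$ in compact subsets of $H$. Thus the right-hand side of \eqref{double} tends to zero. As $\rho([0,T])$ is compact in $H$, it follows that
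\begin{equation}\label{double2}
\sup_t\iO|\rhos(t)-\rho(t)|^2\,(\omega_\sigma*1_{\Omega_n})\to0 .
\end{equation}
Since $\omega_\sigma*1_{\Omega_n}\to1_{\Omega_n}$ in $L^1$ and $|\Omega\setminus\Omega_n|\to0$, we conclude that $\rhos\to\rho$ in measure.

Consequently, $\mus g'(\rhos)\to\mu g'(\rho)$ in $L^2(Q)$. We now repeat the argument, with the right-hand side of \eqref{wdiff} replaced by $|(\mus g'(\rhos))(x,t)-(\mu g'(\rho))(y,t)|+c|\bar\rho|$. This time the Gronwall factor does not depend on $y$, so \eqref{double2} holds with $\Omega$ in place of $\Omega_n$. As $\omega_\sigma*1_\Omega\ge c>0$ in $\Omega$, we get $\rhos\to\rho$ in $C^0([0,T];H)$.

\step{Passage to the limit}
The second estimate gives $\dt\rhos\to\dt\rho$ and $\sigma\Delta\rhos\to0$ weakly in $L^2(Q)$. Hence $\xis\to\xi$ weakly. The functions $\kappa_\sigma$ are bounded and converge to $\kappa(\mu,\rho)$ in measure.

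Let $t_\sigma\to t$. We pass to the limit in the analogue of \eqref{weak} at the time $t_\sigma$, using $b_\sigma(t_\sigma)\to b(t)$ in $H$. Every weak cluster point of $\mus(t_\sigma)$ in $H$ satisfies \eqref{weak} at the time $t$, and is determined by this identity. This defines a weakly continuous representative of $\mu$, and $(\mu,\rho,\xi)$ is a weak solution. Moreover,
\begin{equation}\label{pair}
\Bigl(\sqrt{b_\sigma(t_\sigma)}\,\mus(t_\sigma),\ \sqrt{2\kappa_\sigma}\,1_{Q_{t_\sigma}}\nabla\mus\Bigr)\to\Bigl(\sqrt{b(t)}\,\mu(t),\ \sqrt{2\kappa(\mu,\rho)}\,1_{Q_t}\nabla\mu\Bigr)
\end{equation}
weakly in $H\times L^2(Q)^3$.

\step{Strong convergence of the chemical potential}
For any weak solution, Lemma~\ref{Lchain} with $\Psi=\Psi_n$ and $\zeta=1$ gives
\[
\Bigl[\iO b\Psi_n(\mu)\Bigr]_s^t+\int_s^t\!\!\int_{\{\mu<n\}}\kappa|\nabla\mu|^2=\frac n2\int_s^t\!\!\iO(\mu-n)^+\dt b .
\]
If $\mu^2\dt b$ is integrable on $\Omega\times(s,t)$, we may let $n\to\infty$ and obtain
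\begin{equation}\label{enst}
\iO b(t)\mu(t)^2+2\int_s^t\!\!\iO\kappa|\nabla\mu|^2=\iO b(s)\mu(s)^2 .
\end{equation}
This is the case whenever $s>0$. Indeed, \eqref{point} gives $|\dt b|\le c\,\cM\mu+c(1+|\rho_0|)/s$ for times larger than $s$. Here $\mu$ and $\cM\mu$ belong to $L^{10/3}(Q)$, while $\mu^2\in L^1(0,T;H)$.

Now let $s\to0$ in \eqref{enst}. As $\sqrt b\,\mu$ is weakly continuous in $H$, we obtain the inequality $\ge$ in \eqref{energy}. On the other hand, by \eqref{ens} and \eqref{approx}, the squared norms of the pairs in \eqref{pair} converge to $\iO b_0\mu_0^2$. Hence \eqref{energy} holds, and the convergence \eqref{pair} is strong. It follows that $\nabla\mus\to\nabla\mu$ in $L^2(Q)$, and that $\mus(t_\sigma)\to\mu(t)$ in $H$ whenever $t_\sigma\to t$. The latter property implies that $\mu$ is continuous in $H$ and that the convergence is uniform. \qed

\section{Properties of the limit problem}\label{S4}

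In the next three lemmas, $\kappa$ is any measurable function with values in $[\kappa_*,\kappa^*]$, and $b\ge1$. The lemmas will be used for $\sigma>0$ as well.

\begin{lemma}\label{Lsup}
Let $\mu\ge0$ be weakly continuous in $H$ and solve \eqref{mueq} in $(0,T)$. Assume that $|\dt b|\le\ell(t)+\psi(x,t)$, where $\ell,\psi\ge0$ and
\[
\|b\|_{L^\infty(0,T;L^6(\Omega))}+\|b\mu^2\|_{L^\infty(0,T;L^1(\Omega))}+\|\ell\|_{L^1(0,T)}+\|\psi\|_{10/3}\le N.
\]
Then $\mu\le ct^{-5/6}$ and $\mu\le c(1+\|\mu(0)\|_\infty)$, where $c$ depends only on $N,\Omega,T,\kappa_*$.
\end{lemma}

\begin{proof}
The function $v:=\mu\exp(-\frac12\int_0^t\ell)$ solves $b\,\dt v-\dive(\kappa\nabla v)=-\frac12(\dt b+\ell b)v$. Let $k\ge0$ and $\Psi:=\Psi_n((\cdot-k)^+)$. Since $0\le\Psi(v)\le v\Psi'(v)$, we have
\begin{equation}\label{sign}
\Psi(v)\dt b-\tfrac12(\dt b+\ell b)\,v\Psi'(v)\le\tfrac12\psi\,v\Psi'(v).
\end{equation}
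Fix $\tau\in(0,T]$ and $K\ge1$, and set
\[
k_j:=K(2-2^{-j}),\qquad s_j:=\frac\tau2(1-2^{-j}),\qquad y_j:=K^{-2}\int_{s_j}^\tau\!\iO b\,|(v-k_j)^+|^2 .
\]
Let $\chi(t)$ increase linearly from $0$ at $s_j$ to $1$ at $s_{j+1}$, and be constant elsewhere. On $Q_\tau$, define
\[
\phi:=\chi(v-k_{j+1})^+,\qquad G:=\{\phi>0\},\qquad E:=\sup_t\iO b\phi^2+\int_0^\tau\|\phi\|_V^2 .
\]
Then $|G|\le\int_Gb\le4^{j+1}y_j$ and $|G|\le cK^{-2}$. We apply Lemma~\ref{Lchain} with $\zeta=\chi^2$, use \eqref{sign}, and let $n\to\infty$. We get
\[
E\le c\,\frac{2^j}\tau K^2y_j+c\int_G\psi\,(\phi+2K)\phi\le c\,\frac{2^j}\tau K^2y_j+cE|G|^{1/10}+cKE^{1/2}|G|^{2/5}.
\]
For large $K$, this gives $E\le cK^2(2^jy_j/\tau+|G|^{4/5})$. Next, $\iO b\phi^5\le c\|\phi\|_V^5$ by the $L^6$ bound for $b$. Therefore
\[
\int_{Q_\tau}b\phi^{16/5}\le\int_0^\tau\Bigl(\iO b\phi^5\Bigr)^{2/5}\Bigl(\iO b\phi^2\Bigr)^{3/5}\le cE^{8/5}.
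\]
By H\"older's inequality, $K^2y_{j+1}\le cE(\int_Gb)^{3/8}$. Altogether,
\[
y_{j+1}\le c\,8^j\bigl(\tau^{-1}y_j^{3/8}+y_j^{7/40}\bigr)y_j .
\]
By induction, $y_j$ decays geometrically if $\tau^{-1}y_0^{3/8}+y_0^{7/40}$ is small enough. As $y_0\le c\tau K^{-2}$, this holds when $K$ is a large multiple of $\tau^{-5/6}$. Then $v\le2K$ in $\Omega\times(\tau/2,\tau)$, which proves the first bound. For the second, take $\tau=T$, $s_j=0$, $\chi=1$ and $K\ge\|\mu(0)\|_\infty$.
\end{proof}

For $x_0\in\overline\Omega$ we use the cylinders $C_r:=(\Omega\cap B_r(x_0))\times(t_0-r^2,t_0)$. Radii are always taken below a threshold that depends on $\Omega$. The sets $\Omega\cap B_r(x_0)$ are then star-shaped with respect to balls of comparable radius. In particular, they satisfy Poincar\'e's inequality with constant $cr$.

\begin{lemma}\label{LDG}
Let $z_k:=(z-k)^+$. Suppose that
\begin{equation}\label{cacc}
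\sup_{t<t_0}\iO\eta^2z_k^2+\int_{C_r}\eta^2|\nabla z_k|^2\le C\int_{C_r}\bigl((|\nabla\eta|^2+|\dt\eta|)z_k^2+\psi\eta^2z_k\bigr)
\end{equation}
for all $k\ge0$ and all Lipschitz functions $0\le\eta\le1$ that vanish for $|x-x_0|\ge r$ and for $t\le t_0-r^2$. Then
\[
\sup_{C_{r/2}}z\le c\bigl(r^{-5/2}\|z^+\|_{L^2(C_r)}+r^{1/3}\|\psi\|_{L^3(C_r)}\bigr),\qquad c=c(C,\Omega).
\]
\end{lemma}

\begin{proof}
This is De Giorgi's estimate; see \cite[Ch.~II, \S6]{LSU}. Rescale to $r=1$ and take $K\ge\|\psi\|_3$. Let $y_j$ be the integral of $K^{-2}z_{K(1-2^{-j})}^2$ over $C_{1/2+2^{-j-1}}$. By \eqref{cacc} and the embedding into $L^{10/3}$, we have $y_{j+1}\le c^{j+1}(y_j^{7/5}+y_j^{17/15})$. So $y_j\to0$ if $y_0$ is small.
\end{proof}

Suppose that $b\le N$, that $b\,\dt v-\dive(\kappa\nabla v)=S$, and that $v$ is bounded in $C_r$. Let $\Psi$ be smooth and convex on its range there. Lemma~\ref{Lchain}, applied to $\frac12|(\Psi-k)^+|^2$ and $\zeta=\eta^2$, shows that
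\begin{equation}\label{sub}
z=\Psi(v)\ \text{ satisfies \eqref{cacc} with }\ \psi=|S\Psi'(v)|+z^+|\dt b| .
\end{equation}

\begin{lemma}\label{Lpos}
For every $\theta\in(0,1)$ there is $\eps\in(0,\theta/2]$, depending also on $N,\Omega,\kappa_*,\kappa^*$, with the following property. Let $b\le N$ and $b\,\dt v-\dive(\kappa\nabla v)=S$. Assume that $0\le v\le1$ in $C_r$ and
\[
r^{1/3}\bigl(\|\dt b\|_{L^3(C_r)}+\|S\|_{L^3(C_r)}\bigr)\le\eps,\qquad|\{v\ge\theta\}\cap C_{r/2}|\ge\theta|C_{r/2}| .
\]
Then $v\ge\eps$ in $C_{\eps r}$.
\end{lemma}

\begin{proof}
Rescale to $r=1$ and $(x_0,t_0)=(0,0)$. The constants below depend on $\theta$ but not on $\eps$. At some time $s\in(-1/4,-\theta/8)$, the set $\{v(s)\ge\theta\}$ fills at least the fraction $\theta/2$ of $\Omega\cap B_{1/2}$. Put $p:=\log(1+v/\eps)$ and $L:=\log(1+1/\eps)$. Then $0\le p\le L\le1/\eps$, and $p\ge\theta L$ where $v\ge\theta$. With $\eta:=(1-|x|)^+$, Lemma~\ref{Lchain} and Young's inequality give
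\[
\iO b\,p\,\eta^2\Big|_t\ge\iO b\,p\,\eta^2\Big|_s+\frac{\kappa_*}2\int_s^t\!\!\iO\eta^2|\nabla p|^2-c\qquad\text{for a.a.\ }t\in(s,0).
\]
Hence $\int_s^0\!\iO\eta^2|\nabla p|^2\le c(L+1)$, and $\int_{\Omega\cap B_1}p(t)\ge c_1L-c$ with $c_1>0$. Choose $r_1\in(1/2,1)$ with $|B_1\setminus B_{r_1}|\le c_1/2$. For large $L$, the mean of $p(t)$ over $\Omega\cap B_{r_1}$ is at least $c_2L$, with $c_2\in(0,1)$.

Let $z:=c_2L-p$ and $r_2:=(\theta/8)^{1/2}$. Poincar\'e's inequality yields $\|z^+\|_{L^2(C_{r_2})}\le c\sqrt L$. By \eqref{sub}, Lemma~\ref{LDG} applies to $z$ with $\|\psi\|_3\le1$. Thus $p\ge c_2L-c\sqrt L$ in $C_{r_2/2}$. For small $\eps$, this is at least $\log2$.
\end{proof}

Let $\mu\ge0$ be a locally bounded solution of \eqref{mueq} with $b\le N$, and put $M(r):=\sup_{C_r}(1+\mu)$. There are $\eps_0,\alpha\in(0,1)$ such that
\begin{equation}\label{holder}
r^{1/3}\|\dt b\|_{L^3(C_r)}\le\eps_0\quad\Longrightarrow\quad\osc_{C_{r'}}\mu\le c\,(r'/r)^\alpha M(r)\quad\text{for }r'\le r .
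\end{equation}
To see this, take $\eps$ from Lemma~\ref{Lpos} with $\theta=1/2$, and let $\eps_0:=\eps/2$. We claim that the oscillation over $C_{\eps^jr}$ is at most $M_j:=(1-\eps)^jM(r)$. For the induction step, apply the lemma in $C_{\eps^jr}$ to $v:=(\mu-\inf_{C_{\eps^jr}}\mu)/M_j$ or to $1-v$. Its smallness condition holds because $\eps^{1/3}\le1-\eps$.

\begin{proposition}\label{Preg}
Let $(\mu,\rho,\xi)$ be a weak solution with $\rho_0\in L^\infty(\Omega)$. Then $\rho\in L^\infty(Q)$ and $\mu\in C^0([0,T];H)$, and $\mu$ is bounded if $\mu_0$ is. Moreover,
\begin{equation}\label{ell}
\mu\le ct^{-3/4},\qquad|\dt\rho|+|\dt b|\le\ell(t)\le c/t\quad\text{for some }\ell\in L^1(0,T).
\end{equation}
There is $\delta>0$ such that, for all $x_0\in\overline\Omega$ and $0<\tau\le t_0\le T$,
\begin{align}
&\mu(x_0,t_0)^2\le c\,t_0^{-5/2}\int_{C_r}\mu^2&&\text{for }r=\delta\sqrt{t_0},\label{loc}\\
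&\int_{C_r}|\nabla\log(1+\mu)|^2\le c\,r^3\bigl(r/\sqrt h\bigr)^{2\alpha}&&\text{for }r\le\delta\sqrt h,\quad h:=\tau^{25/24}.\label{morrey}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{point}, $b\in L^\infty(0,T;L^6(\Omega))$, and Lemma~\ref{Lsup} applies with $\psi=c\,\cM\mu$. So $\mu\le ct^{-5/6}$, and $\mu$ is bounded if $\mu_0$ is. It follows that $\cM\mu\le ct^{-5/6}$. Returning to \eqref{point}, we find that $\rho$ is bounded and that the second part of \eqref{ell} holds. In particular, $\mu^2\dt b\in L^1(Q)$, so \eqref{enst} holds also for $s=0$. Together with weak continuity, this gives $\mu\in C^0([0,T];H)$.

By \eqref{holder}, $\mu$ is continuous on $\overline\Omega\times(0,T]$. We can now take $\psi=0$ in \eqref{sign}, so the function $v$ used there satisfies \eqref{cacc} with $\psi=0$. Lemma~\ref{LDG} yields \eqref{loc}, which implies $\mu\le ct^{-3/4}$.

To prove \eqref{morrey}, let $\theta$ be small and take $\eps$ from Lemma~\ref{Lpos}. Let $r\le\delta_1\sqrt\tau$. Since $r^{1/3}\|\dt b\|_{L^3(C_r)}\le cr^2/\tau$, we can choose $\delta_1$ so that the smallness conditions in \eqref{holder} and in Lemma~\ref{Lpos} hold, the latter for $v:=(1+\mu)/M(r)$. Then either
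\begin{equation}\label{harnack}
1+\mu(x_0,t_0)\ge\eps M(r),
\end{equation}
or $\{v\ge\theta\}$ fills less than the fraction $\theta$ of $C_{r/2}$. In the second case, \eqref{sub} and Lemma~\ref{LDG} give $M(r/4)\le c\sqrt\theta\,M(r)$, with $c$ independent of $\theta$. We fix $\theta$ so that $c\sqrt\theta\le4^{-36}$.

Apply this alternative to the radii $r_i:=4^{-i}\delta_1\sqrt\tau$, $i\ge0$. As $1\le M(r_i)\le c\tau^{-3/4}$, the first index for which \eqref{harnack} holds satisfies $4^{36i}\le c\tau^{-3/4}$. This means that $r_i\ge c\tau^{25/48}=c\sqrt h$. Thus, for small $\delta$ and $r\le\delta\sqrt h$, \eqref{holder} yields
\[
\osc_{C_{2r}}\mu\le c\,(r/\sqrt h)^\alpha\,(1+\mu(x_0,t_0))\le\tfrac12(1+\mu(x_0,t_0)).
\]
Finally, Lemma~\ref{Lchain} with $\Psi(\mu)=(\mu-\mu(x_0,t_0))^2$ and a cutoff function gives
\[
\int_{C_r}|\nabla\mu|^2\le c\,r^3\Bigl(\osc_{C_{2r}}\mu\Bigr)^2+c\,r^5\tau^{-1}M(2r)^2 .
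\]
As $1+\mu$ is comparable to $1+\mu(x_0,t_0)$ in $C_{2r}$, we obtain \eqref{morrey}.
\end{proof}

\section{Uniqueness}\label{S5}

We now prove Theorem~\ref{T2}. Let $(\mu_i,\rho_i,\xi_i)$, $i=1,2$, be weak solutions with the same data. Both satisfy Proposition~\ref{Preg}. It suffices to show that they agree on some initial interval. Indeed, they are continuous in $H$, and the argument can be restarted from any time up to which they agree.

\step{The equation for the difference}
Put $m:=\mu_1-\mu_2$, $d:=b_1-b_2$, $b:=b_1$, $\kappa_i:=\kappa(\mu_i,\rho_i)$, and $R(x,t):=\int_0^t|m(x,s)|\,ds$. By \eqref{ell}, $R$ is bounded and $\mu_1\in L^1(0,T;L^\infty(\Omega))$. Hence Lemma~\ref{Lode}(iii) and Gronwall's lemma give
\begin{equation}\label{R}
|\rho_1-\rho_2|(t)+|d(t)|+\int_0^t|\dt d|\le cR(t)\qquad\text{a.e.\ in }\Omega .
\end{equation}
In the last term we also used $\dt\rho_2\in L^1(0,T;L^\infty(\Omega))$. Subtracting the equations, we find
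\begin{equation}\label{lin}
\cL m=\dive F-\dt(d\mu_2)+\tfrac12\mu_2\dt d,\qquad\cL v:=\dt(bv)-\tfrac12v\,\dt b-\dive(\kappa_1\nabla v+Bv),
\end{equation}
where
\[
F:=\bigl(\kappa(\mu_2,\rho_1)-\kappa_2\bigr)\nabla\mu_2,\qquad B:=\frac{\kappa_1-\kappa(\mu_2,\rho_1)}m\,\nabla\mu_2,
\]
and $B:=0$ where $m=0$. Both $F$ and $Bm$ belong to $L^2(Q)^3$. Since $\kappa$ is bounded, \eqref{lip} implies $|\kappa_1-\kappa(\mu_2,\rho_1)|\le c|m|/(1+\mu_2)$. Thus
\begin{equation}\label{BF}
|B|\le c\,|\nabla\log(1+\mu_2)|,\qquad|F|\le cR\,|\nabla\mu_2| .
\end{equation}
If $\mu_0$ is bounded, so are $\mu_1$ and $\mu_2$, and \eqref{BF} holds for every locally Lipschitz $\kappa$. No further use is made of \eqref{lip}.

Suppose that $\cL v=0$ on an interval, where $v\in L^2(V)$ and $Bv\in L^2$ locally in time. Then
\begin{equation}\label{L1}
\|v(t)\|_1\le c\,\|v(s)\|_1\qquad\text{for a.a.\ }s<t\text{ in that interval}.
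\end{equation}
Indeed, apply Lemma~\ref{Lchain} with $\Psi=\Psi_\eps/\eps$. The flux term is bounded below by $-c\eps\|B\|_2^2$. As $\eps\to0$, we get $[\iO b|v|]_s^t\le\frac12\int_s^t\ell\iO|v|$, and Gronwall's lemma applies.

\step{The functional setting}
We use the time grid $t_j:=Tj^{-24}$, $j\ge1$, and put $h_j:=j^{-25}$. Then $h_j$ is comparable to $t_j-t_{j+1}$ and to $t_{j+2}^{25/24}$. From now on, constants do not depend on $j$. Let $\cL_j$ be the operator on $\Omega\times\R$ that agrees with $\cL$ for $t\in(t_{j+2},T)$. Outside this interval, we extend $b_1,b_2$ constantly in time, replace $\kappa_1$ by $\kappa_*$, and replace $B$ by zero. The resulting drift is called $B_j$. Estimate \eqref{L1} holds for $\cL_j$ too.

Let $X:=L^2(\R;V)\cap H^{1/2}(\R;H)$. With the unitary Fourier transform in time, we set
\[
[u,v]:=\iO\int_\R|\tau|\,\hat u\,\overline{\hat v}\,d\tau=c\iO\iint\frac{(u(t)-u(s))(v(t)-v(s))}{|t-s|^2}\,ds\,dt,
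\]
\[
[v]^2:=[v,v],\qquad\|v\|_{X_j}^2:=\|\nabla v\|_2^2+[v]^2+h_j^{-1}\|v\|_2^2 .
\]
Let $\cH$ be the Hilbert transform in time, with symbol $i\operatorname{sign}\tau$. It is an isometry for all these norms. We have $|\langle\dt u,v\rangle|\le[u][v]$ and $\langle\dt u,\cH v\rangle=[u,v]$. If $|a|\le c$ and $|\dt a|\le c/h_j$, then $\int|a(t)-a(s)|^2|t-s|^{-2}dt\le c/h_j$. Therefore
\begin{equation}\label{mult}
[av]\le c\bigl([v]+h_j^{-1/2}\|v\|_2\bigr),\qquad[av,v]\ge[v]^2-ch_j^{-1/2}\|v\|_2[v]\quad\text{if }a\ge1 .
\end{equation}
This applies to the extended functions $b_1$ and $b_2$. To measure the local size of $\mu_2$, we introduce the weights
\[
A_j(x):=\Bigl(1+t_j^{-1}\int_0^{t_{j-1}}\!\!\iO\omega_{t_j}(x-y)\,\mu_2(y,s)^2\,dy\,ds\Bigr)^{1/2},\qquad j\ge2 .
\]
By \eqref{loc} and the properties of $\omega_s$,
\begin{equation}\label{A}
\mu_2\le cA_j\ \text{ for }t\in[t_{j+1},t_{j-1}],\quad\|A_j\|_H\le c,\quad A_j\le ct_j^{-3/4},\quad|\nabla A_j|\le ch_j^{-1/2}A_j .
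\end{equation}

\begin{lemma}\label{Lform}
For every $\eps>0$ there is $c_\eps$ such that $\|B_jv\|_2\le\eps\|v\|_{X_j}+c_\eps h_j^{-1/2}\|v\|_2$ for all $j$ and all $v\in X$.
\end{lemma}

\begin{proof}
Extend $v$ to $\R^3$ by an operator that is bounded in both $L^2$ and $H^1$, and extend $B_j$ by zero. Let $E_r$ denote averaging over the cells of the grid with space step $r$ and time step $r^2$. Poincar\'e's inequality in space and the double integral formula for $[v]$ give $\|v-E_rv\|_2\le cr\|v\|_{X_j}$.

Let $r=\theta\sqrt{h_j}$ with $\theta$ small. By \eqref{morrey} and \eqref{BF}, the integral of $|B_j|^2$ over a cell is at most $cr^3\theta^{2\alpha}$. So $\|B_j\phi\|_2\le cr^{-1}\theta^\alpha\|\phi\|_2$ if $\phi$ is constant on each cell. Use this, at the corresponding scales, in the expansion
\[
v=E_rv+\sum_{k\ge0}(E_{2^{-k-1}r}v-E_{2^{-k}r}v),
\]
which converges a.e. We obtain $\|B_jv\|_2\le cr^{-1}\|v\|_2+c\sum_k(2^{-k}\theta)^\alpha\|v\|_{X_j}$. Now choose $\theta$ small.
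\end{proof}

\begin{lemma}\label{Llin}
Let $j\ge6$, let $\Phi\in X^*$ be supported in $[t_{j+1},t_{j-1}]$, and put
\[
N:=\sup\{\langle\Phi,\phi/A_j\rangle:\|\phi\|_{X_j}\le1\}.
\]
There is $v\in L^2(0,T;V)$, with $Bv\in L^2(Q)^3$ and $v=0$ for $t<t_{j+1}$, that solves $\cL v=\Phi$ in $(0,T)$ and satisfies
\begin{equation}\label{linest}
\int_{t_{j+1}}^{t_{j-2}}\|v(t)\|_1\,dt\le ch_jN,\qquad\|\nabla v\|_{L^2(Q_{t_2})}+\|t^{-1/2}v\|_{L^2(Q_{t_2})}\le c\,j^{77/4}N .
\end{equation}
\end{lemma}

\begin{proof}
For $i\ge2$, $\Lambda\ge1$, and $A=1$ or $A=A_i$, consider on $X$ the bounded form
\[
a_i(u,\phi):=\bigl\langle(\cL_i+\Lambda h_i^{-1}b)(Au),\phi/A\bigr\rangle .
\]
We take $\phi=u+\delta\cH u$ with $\delta:=\min\{\kappa_*/(2\kappa^*),1/(2\sup b)\}$. The weight cancels in all terms without space derivatives, and $\langle\dt(bu),u\rangle=\frac12\int u^2\dt b$. By \eqref{mult} and \eqref{A},
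\[
a_i(u,\phi)\ge\delta[u]^2+\frac{\kappa_*}2\|\nabla u\|_2^2+\frac\Lambda{2h_i}\|u\|_2^2-c\bigl(\|B_iu\|_2+h_i^{-1/2}\|u\|_2\bigr)\|u\|_{X_i},
\]
with $c$ independent of $\Lambda$. By Lemma~\ref{Lform}, we can fix $\Lambda$, independently of $i$, so that
\begin{equation}\label{coer}
a_i(u,u+\delta\cH u)\ge c\,\|u\|_{X_i}^2 .
\end{equation}
Note that $I+\delta\cH$ is an isomorphism of $X$.

Let $i=j$, $A=A_j$ and $E(t):=\exp(\Lambda(t-t_j)/h_j)$. Let $\widetilde E$ equal $1/E$ on $[t_{j+2},t_{j-2}]$ and be extended constantly. The Lax--Milgram lemma and \eqref{mult} give $u\in X$ with $\|u\|_{X_j}\le cN$ and $a_j(u,\phi)=\langle\Phi,\widetilde E\phi/A_j\rangle$ for all $\phi\in X$. Then $v:=EA_ju$ solves $\cL_jv=\Phi$. For $t<t_{j+1}$, it is a square integrable solution of the homogeneous equation. So it vanishes there, by \eqref{L1} with $s\to-\infty$. Hence $\cL v=\Phi$ in $(0,T)$.

The bound $\|A_j\|_H\le c$ gives the first estimate in \eqref{linest}. By \eqref{L1}, it follows that $\|v(t)\|_1\le cN$ for a.a.\ $t\in(t_{j-2},T)$. The bound $A_j\le cj^{18}$ gives the part of the second estimate that concerns $(t_{j+1},t_{j-3})$.

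Now let $2\le i\le j-4$. Choose a function $0\le\eta(t)\le1$ supported in $[t_{i+2},t_{i-1}]$, equal to $1$ on $[t_{i+1},t_i]$, and with $|\eta'|\le c\eta^{3/5}/h_i$. Then $\eta v\in X$ and $\cL_i(\eta v)=b\eta'v$. We use \eqref{coer} with $A=1$, and then the inequality $\|v\|_H\le c\|v\|_V^{3/5}\|v\|_1^{2/5}$. This gives
\[
\|\eta v\|_{X_i}\le ch_i^{-1/2}\|\eta^{3/5}v\|_2\le ch_i^{-1/2}\,\|\eta v\|_{X_i}^{3/5}\,h_i^{1/5}N^{2/5}.
\]
Thus $\|\eta v\|_{X_i}\le ch_i^{-3/4}N$. We square and sum over $i$. As $\sum_{i\le j}h_i^{-3/2}\le j^{77/2}$, the proof is complete.
\end{proof}

\step{Estimate of the source}
Fix $t^*\le t_7$ and put
\[
Y:=\|\nabla m\|_{L^2(Q_{t^*})},\qquad Z(t):=\int_0^ts^{-7/8}\|m(s)\|_H\,ds .
\]
The function $Z$ is continuous and nondecreasing, and $Z(0)=0$. If it vanishes at a positive time, we are done. So assume that $Z(t)>0$ for $t>0$, and take $t^*$ so small that $Z(t^*)\le1$.

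For $t>t^*$, we redefine $F(t):=0$ and $d(t):=d(t^*)$. Let $\chi_j$ be the piecewise linear function on the grid that equals $1$ at $t_j$ and $0$ at the other nodes. For the indices $j$ with $t_{j+1}<t^*$, set
\[
\Phi_j:=\dive(\chi_jF)-\dt(\chi_jd\mu_2)+\tfrac12\chi_j\mu_2\dt d,\qquad R_j:=R(\min\{t_{j-1},t^*\}),\qquad\eps_j:=j^{-21}Z(t^*).
\]
Then $R_j\in V\cap L^\infty(\Omega)$, $\|\nabla R_j\|_H\le cj^{-12}Y$ and $\|R_j\|_H\le c\eps_j$. We claim that the number $N_j$ associated with $\Phi_j$ in Lemma~\ref{Llin} satisfies
\begin{equation}\label{Nj}
N_j\le c\bigl(j^{-24}Y+\eps_j\log^{1/2}(e/\eps_j)\bigr).
\end{equation}

First, let $u:=\chi_j\mu_2$ and $P:=R_j/A_j$. We show that
\begin{equation}\label{Pu}
\|P\nabla u\|_2+[Pu]\le cD,\qquad D:=h_j^{1/2}\|\nabla R_j\|_H+\|R_j\|_H .
\end{equation}
Mollify the equation for $u$ in time, at a scale $\lambda<h_j$. We get
\[
\dt(b_2u_\lambda)-\dive(\kappa_2\nabla u)_\lambda=S^\lambda .
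\]
Here $|u_\lambda|\le cA_j$ and $|S^\lambda|\le cA_j/h_j$, by \eqref{ell}, \eqref{A} and the commutator lemma. Both functions are supported in a time interval of length $ch_j$. By \eqref{A},
\[
\|u_\lambda\nabla P\|_2+h_j^{-1/2}\|Pu_\lambda\|_2+h_j^{1/2}\|PS^\lambda\|_2\le cD .
\]
Testing by $P^2u_\lambda$ and letting $\lambda\to0$, we obtain $\|P\nabla u\|_2^2\le cD\|P\nabla u\|_2+cD^2$. Next we test by $P^2\cH u_\lambda$. For each $x$, both $\cH$ and the mollification are contractions in $L^2(\R)$. Hence $[b_2Pu_\lambda,Pu_\lambda]\le cD^2$, and \eqref{Pu} follows from \eqref{mult} and Fatou's lemma.

Second, let $q$ satisfy $|q|\le c/h_j$ and $\int_\R|q(x,t)|\,dt\le cR_j(x)$. Then $|\hat q|\le cR_j$ and $\int_\R|\hat q|^2\le cR_j/h_j$. Splitting the frequencies at $|\tau|=1/(\eps_jh_j)$, we get
\begin{equation}\label{log}
\iO\int_\R\frac{|\hat q|^2}{|\tau|+h_j^{-1}}\,d\tau\le c\iO\bigl(R_j^2\log(e/\eps_j)+\eps_jR_j\bigr)\le c\,\eps_j^2\log(e/\eps_j).
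\end{equation}

We now treat the three terms of $\Phi_j$, with $\|\phi\|_{X_j}\le1$. By \eqref{BF} and \eqref{A}, the first contributes at most $c\|P\nabla u\|_2$. The third is bounded by means of \eqref{log} with $q=\chi_j\mu_2\dt d/A_j$, which is admissible by \eqref{ell}, \eqref{R} and \eqref{A}.

For the second, let $\tilde d$ equal $d$ on $[t_{j+1},t_{j-1}]$, and extend it linearly to zero over adjacent intervals of length $h_j$. This term contributes at most $[\tilde d\,u/A_j]$. Since $|\tilde d|\le cR_j$ and $|u|\le cA_j$, the double integral formula gives
\[
[\tilde d\,u/A_j]\le c[Pu]+c[\tilde d].
\]
Finally, $|\tau|\le\tau^2/(|\tau|+h_j^{-1})+h_j^{-1}$. So \eqref{log} with $q=\dt\tilde d$ yields $[\tilde d]^2\le c\eps_j^2\log(e/\eps_j)$. This proves \eqref{Nj}.

\step{Conclusion}
Let $v_j$ be the solution given by Lemma~\ref{Llin} for $\Phi_j$. We claim that $m=\sum_jv_j$ in $Q_{t^*}$. By \eqref{lin}, the remainder $m_n:=m-\sum_{j\le n}v_j$ solves $\cL m_n=0$ in $(t_n,t^*)$. In $(t_n,t_{n-1})$, only $v_n$ and $v_{n-1}$ contribute to the sum. By \eqref{linest}, the mean of $\|m_n(t)\|_1$ over this interval is at most
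\[
\sup_{t\le t_{n-1}}\|m(t)\|_1+c(N_n+N_{n-1}),
\]
which tends to zero. The claim thus follows from \eqref{L1}.

We sum the estimates \eqref{linest} and use \eqref{Nj}. Since $\sum_jj^{-7/4}\log^{1/2}(ej)<\infty$, we get
\[
Y+\|t^{-1/2}m\|_{L^2(Q_{t^*})}\le cY\sum_{j:\,t_{j+1}<t^*}j^{-19/4}+c\,Z(t^*)\log^{1/2}(e/Z(t^*)),
\]
with $c$ independent of $t^*$. For small $t^*$, the first term on the right is absorbed. Therefore
\[
\int_0^ts^{3/4}Z'(s)^2\,ds\le c\,Z(t)^2\log(e/Z(t))\qquad\text{for all small }t>0 .
\]
For large $n$, choose $s_n$ with $Z(s_n)=2^{-n}$. The Cauchy--Schwarz inequality gives
\[
4^{-n-1}=\Bigl(\int_{s_{n+1}}^{s_n}Z'\Bigr)^2\le c\,n\,4^{-n}\int_{s_{n+1}}^{s_n}s^{-3/4}\,ds .
\]
As $\sum1/n=\infty$, this contradicts the integrability of $s^{-3/4}$. Hence $m=0$ on an initial interval. By \eqref{R} and \eqref{ode}, $\rho_1=\rho_2$ and $\xi_1=\xi_2$ there. \qed

\section{The error estimate}\label{S6}

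It remains to prove Theorem~\ref{T3}. We need two results on linear equations.
\begin{itemize}
\item[(M1)] Let $1<q<\infty$ and $\dt v-\sigma\Delta v=S$, with zero initial and Neumann data. Then $\|\dt v\|_q\le c\|S\|_q$, with $c$ independent of $\sigma$. This follows by rescaling time from the maximal regularity on $(0,\infty)$ proved in \cite{Lam}.
\item[(M2)] Let $2\le p<\infty$, and let $k\in C^0(\overline Q)$ be positive. Let $u$ be the variational solution of $\dt u-\dive(k\nabla u+F)=S$ with no-flux conditions. Then
\[
\|\nabla u\|_{L^p(Q_t)}\le c\bigl(\|F\|_{L^p(Q_t)}+\|S\|_{L^p(Q_t)}+\|u(0)\|_{W^{1,p}(\Omega)}\bigr)\qquad\text{for }t\le T .
\]
The constant depends on $k$ only through its bounds and its modulus of continuity; see \cite{DoZh}.
\end{itemize}

\step{Uniform bounds}
Testing \eqref{eq2} by $(\rhos-r_0)^5$, we bound $\rhos$ in $L^\infty(0,T;L^6(\Omega))$. So $w_\sigma$ is bounded in $L^q(Q)$ with $q:=10/3$. Regard $w_\sigma$ as given, replace $\beta$ by its Yosida approximation $\beta_\eps$, and test by $|\beta_\eps|^{q-2}\beta_\eps$ evaluated at the solution. The initial term is bounded, because $\beta^0$ is bounded on $[\rho_*,\rho^*]$. As $\eps\to0$, we find $\|\xis\|_q\le c$.

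By \eqref{prep} and (M1), applied to $\rhos-\rho_{0\sigma}$, we get $\|\dt\rhos\|_q\le c$. Lemma~\ref{Lsup} now bounds $\mus$ in $L^\infty(Q)$. Then $\rhos$ is bounded by the maximum principle, and
\begin{equation}\label{gradw}
|\nabla w_\sigma|\le c\,(|\nabla\mus|+|\nabla\rhos|).
\end{equation}
We test \eqref{eq2} by $-\Delta\rhos$ and use \eqref{angle}, \eqref{gradw} and Gronwall's lemma. Altogether,
\begin{equation}\label{unif}
\|\mus\|_\infty+\|\rhos\|_\infty+\|\dt\rhos\|_{10/3}+\|\rhos\|_{L^\infty(0,T;V)}+\sigma^{1/2}\|\Delta\rhos\|_2\le c .
\end{equation}

\step{Gradient bounds in case (b)}
We may assume that $p\le10/3$. We claim that, for small $\sigma$,
\begin{equation}\label{gradp}
\|\nabla\mus\|_{L^p(Q)}+\|\nabla\rhos\|_{L^\infty(0,T;L^p(\Omega))}\le c .
\end{equation}
It is enough to prove this along a subsequence of any given sequence $\sigma\searrow0$.

By \eqref{holder} and \eqref{unif}, the functions $\mus$ are equicontinuous away from $t=0$. Near $t=0$, let $z:=\mus-\sup_{\Omega\cap B_r(x_0)}\mu_{0\sigma}$, and extend $z$ by zero to $t<0$. It satisfies \eqref{cacc} with $\psi=c|\dt b_\sigma|$. Lemma~\ref{LDG} and the analogous estimate from below give
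\[
|\mus(x_0,t)-\mu_{0\sigma}(x_0)|\le c\bigl(r^{1-3/p}+\sqrt t/r+r^{1/3}\bigr)\qquad\text{for }t\le r^2 .
\]
Taking $r=t^{1/4}$, we see that $\{\mus\}$ is equicontinuous on $\overline Q$. So, along a subsequence, $\mus\to\mu$ and $\rho_{0\sigma}\to\rho_0$ uniformly. By Lemma~\ref{Lode}, the solution $\rho$ of \eqref{ode} is then continuous on $\overline Q$.

Let $\bar\rho(x,t):=\rhos(x,t)-\rho(y,t)$ as in Section~\ref{S3}. Kato's inequality and \eqref{wdiff} give
\[
\dt|\bar\rho|-\sigma\Delta|\bar\rho|\le c|\bar\rho|+c|\mus-\mu(y,t)| .
\]
In terms of the Neumann semigroup, this implies
\[
|\rhos-\rho|(y,t)\le c\bigl(e^{\sigma t\Delta}|\rho_{0\sigma}-\rho_0(y)|\bigr)(y)+c\int_0^t\bigl(e^{\sigma(t-s)\Delta}|\mus(s)-\mu(y,s)|\bigr)(y)\,ds .
\]
The functions $|\rho_0-\rho_0(y)|$ and $|\mu(s)-\mu(y,s)|$ vanish at $y$ and form a compact subset of $C^0(\overline\Omega)$. On this space the semigroup is strongly continuous. Hence $\rhos\to\rho$ uniformly, and the coefficients $k_\sigma:=\kappa_\sigma/b_\sigma$ are equicontinuous.

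The function $u_\sigma:=b_\sigma\mus$ solves $\dt u_\sigma-\dive(k_\sigma\nabla u_\sigma-k_\sigma\mus\nabla b_\sigma)=\frac12\mus\dt b_\sigma$. By (M2) and \eqref{unif},
\begin{equation}\label{gradmu}
\|\nabla\mus\|_{L^p(Q_t)}\le c\bigl(1+\|\nabla\rhos\|_{L^p(Q_t)}\bigr).
\end{equation}
On the other hand, we have
\begin{equation}\label{gradrho}
\|\nabla\rhos(t)\|_p^p\le\|\nabla\rho_{0\sigma}\|_p^p+c\int_{Q_t}\bigl(|\nabla\rhos|^p+|\nabla w_\sigma|^p\bigr).
\end{equation}
To check this, regard $w_\sigma$ as given. By approximation, we may assume that $\beta$, $w_\sigma$ and the initial datum are smooth. Differentiate \eqref{eq2} and test by $|\nabla\rhos|^{p-2}\nabla\rhos$. As $\beta'\ge0$, we obtain
\[
\frac1p\frac d{dt}\|\nabla\rhos\|_p^p+\sigma\iO|\nabla\rhos|^{p-2}|D^2\rhos|^2\le\frac\sigma2\int_\Gamma|\nabla\rhos|^{p-2}\partial_\nu|\nabla\rhos|^2+\iO|\nabla\rhos|^{p-1}|\nabla w_\sigma| .
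\]
The Neumann condition implies $\partial_\nu|\nabla\rhos|^2\le c|\nabla\rhos|^2$ on $\Gamma$. So the trace inequality for $|\nabla\rhos|^{p/2}$ controls the boundary term, and \eqref{gradrho} follows. Now \eqref{gradw}, \eqref{gradmu}, \eqref{gradrho} and Gronwall's lemma give \eqref{gradp}.

\step{Comparison with the limit}
Let $(\mu,\rho,\xi)$ be any limit given by Theorem~\ref{T1}. Then $\mu$ and $\rho$ are bounded, and so is $\dt\rho$, by Lemma~\ref{Lode}(ii). In case (b), also $\nabla\rho\in L^\infty(0,T;L^p(\Omega))$. Put $m:=\mus-\mu$ and
\begin{gather*}
P(t):=|\rho_{0\sigma}-\rho_0|+\int_0^t\bigl(|m|+\sigma|\Delta\rhos|\bigr),\\
U(t):=(b_\sigma\mus-b\mu)(t)-\frac12\int_0^t(\mus\dt b_\sigma-\mu\,\dt b).
\end{gather*}
At almost every $x$, we apply Lemma~\ref{Lode}(iii) with the inputs $w_\sigma+\sigma\Delta\rhos$ and $w$. With Gronwall's lemma, this gives
\begin{equation}\label{UP}
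|\rhos-\rho|(t)+\int_0^t|\dt(\rhos-\rho)|\le cP(t),\qquad\text{whence}\quad|U-bm|\le cP .
\end{equation}
Let $K:=\int_\mu^{\mus}\kappa(s,\rho)\,ds$, so that $Km\ge\kappa_*m^2$ and $|K|\le\kappa^*|m|$. The two equations yield $\dt U=\dive(\nabla K+J)$. Here $J=0$ in case (a), while in case (b)
\[
J=\bigl(\kappa_\sigma-\kappa(\mus,\rho)\bigr)\nabla\mus-\Bigl(\int_\mu^{\mus}\partial_r\kappa(s,\rho)\,ds\Bigr)\nabla\rho,\qquad|J|\le cP|\nabla\mus|+c|m||\nabla\rho| .
\]
We test by the solution $\phi\in W$ of $\phi-\Delta\phi=U$ and obtain
\[
\frac12\frac d{dt}\|\phi\|_V^2+\iO KU=\iO K\phi-\iO J\cdot\nabla\phi .
\]
By \eqref{UP}, $\iO KU\ge\frac12\kappa_*\|m\|_H^2-c\|P\|_H^2$. In case (b), put $p^*:=2p/(p-2)<6$. Then
\[
\Bigl|\iO J\cdot\nabla\phi\Bigr|\le c\bigl(\|P\|_H\|\nabla\mus\|_p+\|m\|_H\bigr)\|\nabla\phi\|_{p^*}.
\]
By elliptic regularity and compactness, $\|\nabla\phi\|_{p^*}\le\eps\|U\|_H+c_\eps\|\phi\|_V$ for every $\eps>0$. Also, $\frac d{dt}\|P\|_H^2\le2\|P\|_H(\|m\|_H+\sigma\|\Delta\rhos\|_H)$. Combining these inequalities, we arrive at
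\[
\frac d{dt}\bigl(\|\phi\|_V^2+\|P\|_H^2\bigr)+\frac{\kappa_*}4\|m\|_H^2\le c\bigl(1+\|\nabla\mus\|_p^2\bigr)\bigl(\|\phi\|_V^2+\|P\|_H^2\bigr)+\sigma^2\|\Delta\rhos\|_H^2 .
\]
The term $\|\nabla\mus\|_p^2$ is absent in case (a), and is bounded in $L^1(0,T)$ in case (b). By \eqref{unif}, the last term has integral at most $c\sigma$. Gronwall's lemma and \eqref{UP} now give \eqref{rate}. In particular, all limits of subsequences coincide, so the whole family converges. \qed

\end{document}
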